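# Provably Stable Automatic Subdifferentiation for Tame Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *Cheap Subgradient Principle* of Kakade and Lee says that a Clarke subgradient of a qualified piecewise polynomial program costs a constant multiple of one evaluation. It requires exact arithmetic, and its authors named numerical stability as the main open problem. We prove a Cheap Subgradient Principle in floating point. Move the input at random by at most $\delta$ and run the ordinary reverse mode, with adversarial rounding errors of size $\eta$. For every program built from tame Lipschitz functions, the expected distance from the output to the true gradient at the moved point is $O(\eta/\delta)$, and this rate is sharp. No constraint qualification or eigenvalue gap is needed. For semialgebraic, analytic and spectral libraries, the precision required is nearly linear in the depth of the program and logarithmic in the order of the matrices. We also extend the exact principle to eigenvalues and singular values, as Kakade and Lee conjectured.

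## 1 Introduction

The reverse mode of automatic differentiation (AD) turns a program for a smooth function $f:\mathbb R^d\to\mathbb R$ into a program for $\nabla f$ that is slower by a constant factor (Baur and Strassen, 1983). Kakade and Lee (2018) found a nonsmooth counterpart. If the nonsmooth operations are piecewise polynomial and satisfy a constraint qualification, their randomized algorithm returns a Clarke subgradient at constant overhead.

They left two problems open. One is to include linear algebra, such as eigenvalues and singular values. The other, which they ranked as the most important, is *mixed stability*: in spite of rounding errors, the output should be close to a true subgradient at a nearby point.

A short program shows what can go wrong. Let $z_0=y$ and $z_{j+1}=|z_j|-2^{-j-1}$, and put
$$f(y)=\sum_{j=0}^{b}\big(\mathrm{ReLU}(z_j)-\mathrm{ReLU}(-z_j)-z_j\big).\tag{1}$$
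This function is identically zero. With the usual convention $\mathrm{ReLU}'(0)=0$, AD returns $\pm1$ at every multiple of $2^{-b}$ in $(-1,1)$. So $O(b)$ instructions make AD wrong on all $b$-bit fixed-point inputs in this interval, and no nearby point explains the answer.

**Is correctness almost everywhere enough?** Over the reals, AD is correct outside a null set, which suggests perturbing the input. One would then hope to show that rounding rarely changes the branches that the program takes. This is false. An intermediate value can lie on a kink, or extremely close to one, throughout an open set of inputs. Rounding then selects the derivative at that step, and the selections made at different steps need not be consistent with any input. A proof of stability must show that the output is right even when these intermediate derivatives are wrong.

**Related Work:** Lexicographic methods (Nesterov, 2005; Khan and Barton, 2015) compute subgradients in exact arithmetic, with an overhead that can be of order $d$. Bolte and Pauwels (2021) and Lee et al. (2020) proved that exact AD is correct almost everywhere. Bolte et al. (2023) proved a cheap principle for conservative gradients, which need not be Clarke subgradients.

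The rounding errors of smooth AD were analyzed by Griewank et al. (2012). The closest work on the nonsmooth case is that of Lee et al. (2023). For neural networks with pointwise activations, they bound the fraction of machine-representable parameters at which AD fails, but they evaluate the network exactly. They also give an example like (1), with one term for each machine number. Bertoin et al. (2021) and Boustany (2024) study the effects of rounding experimentally. Park et al. (2026) show that floating-point networks can have almost arbitrary AD gradients. Instability near repeated eigenvalues is a well-known practical difficulty (Wang et al., 2019). We know of no earlier mixed stability theorem for general nonsmooth programs.

Sampling gradients at random nearby points is an old idea (Burke et al., 2005); our contribution is its error analysis. Our derivative rules are a variant of the conservative fields of Bolte and Pauwels. Schechtman (2024) studies limits of gradients in definable families, a qualitative relative of our Theorem 3.2. From Yomdin (1987) we take the idea of approximating a curve by polynomials anew after each composition. Subdividing at the zeros of high derivatives follows Bombieri and Pila (1989).

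**Our contributions:** The main result, Theorem 3.1, shows that the reverse mode at a random nearby point is mixed stable for every tame Lipschitz library. For standard libraries, it gives accuracy $\varepsilon$ at distance $\delta$, with probability $1-\beta$, using
$$\log_2\frac1{\beta\varepsilon\delta}+O\Big(D\log\Big(nD\log\frac1{\beta\varepsilon\delta}\Big)\Big)\tag{2}$$
bits. Here $D$ is the depth of the program and $n$ is the order of its largest eigenproblem. Theorem 3.2 gives a bound for programs with arbitrary branching. Theorem 3.3 is the exact Cheap Subgradient Principle with spectral functions. Finally, we show that the algorithm needs $\Omega(D)$ bits in the worst case, and that this dependence on depth can be avoided if a nearly unbiased gradient suffices.

## 2 Preliminaries

We write $\partial f(x)$ for the Clarke subdifferential of a locally Lipschitz function. It consists of the vectors $u$ such that
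$$u\cdot h\le f^\circ(x;h):=\limsup_{x'\to x,\ t\downarrow0}\frac{f(x'+th)-f(x')}{t}\qquad\text{for all }h,$$
and it contains $\nabla f(x)$ whenever the gradient exists (Clarke, 1983).

A set or function is *tame* if it is definable in a fixed o-minimal expansion of the real field. The reader may take $\mathbb R_{\mathrm{an,exp}}$. It contains all semialgebraic functions, the exponential, and all analytic functions restricted to compact boxes. We use the following facts (van den Dries, 1998).

- First-order formulas in tame sets define tame sets.
- A tame function on an open set is differentiable almost everywhere. In one variable, it is $C^1$ and monotone between finitely many points.
- A tame family of nonempty sets has a tame selection.
- The members of a tame family have a bounded number of connected components.

### 2.1 Tame programs and derivative rules

A straight-line program computes $x_k=g_k(x_{\mathrm{pa}(k)})$ for $k=d+1,\dots,T$ from inputs $x_1,\dots,x_d$, and returns $f=x_T$. Here $\mathrm{pa}(k)$ lists distinct earlier variables, and $\mathrm{ch}(j)=\{k:j\in\mathrm{pa}(k)\}$. Constants are calls without arguments. The depth $D\ge1$ is the length of the longest path to $x_T$.

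Each library function comes with a rule that tells AD which derivatives it may use.

**Definition 2.1** (Derivative rule). A *rule* for a tame function $g$ of $m$ variables is a tame map $w\mapsto G(w)\subset\mathbb R^m$, with nonempty values on the domain of $g$, that has the following property. For every tame curve $(w(t),s(t))$ with $s(t)\in G(w(t))$,
$$(g\circ w)'(t)=s(t)\cdot w'(t)\qquad\text{for all but finitely many }t.$$

The gradient of a $C^1$ function is a rule. So is the Clarke subdifferential of a tame locally Lipschitz function (Davis et al., 2020, Theorem 5.8). If a branching program selects among finitely many polynomials, the gradient of the selected polynomial is a rule, because a tame curve changes branch finitely often. This needs no constraint qualification.

We also use two *spectral functions* of a symmetric matrix $W=U\,\mathrm{diag}(\nu)\,U^\top$. Their rules are written as linear maps of a direction $X$.

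- For the $l$-th largest eigenvalue $\lambda_l(W)$, the rule is $X\mapsto v^\top Xv$, where $v$ is any corresponding unit eigenvector.
- For the entries of the positive part $W_+=U\,\mathrm{diag}(\nu_+)\,U^\top$, the rule is given by the entries of
$$\Gamma_W(X)=U\big(\Gamma\circ(U^\top XU)\big)U^\top,\qquad \Gamma_{ab}=\frac{(\nu_a)_+-(\nu_b)_+}{\nu_a-\nu_b}.$$
Here $\circ$ is the entrywise product, and $\Gamma_{ab}=\mathbf 1\{\nu_a>0\}$ when $\nu_a=\nu_b$.

Appendix A.2 checks that these are rules. Applied to $\begin{pmatrix}0&B\\B^\top&0\end{pmatrix}$ and its shifts, the spectral functions give the singular values of $B$, its nuclear norm, and singular value soft-thresholding.

### 2.2 Rounding errors and our computational model

We record only what a backward error analysis of the individual operations provides.

**Definition 2.2** (Run). An *$\eta$-run at $y\in\mathbb R^d$* consists of values $\hat x_k$, arguments $w_k$, derivatives $s_k\in G_k(w_k)$ and adjoints $p_k$ such that:

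1. $|\hat x_j-y_j|\le\eta$ for $j\le d$;
2. $\|w_k-\hat x_{\mathrm{pa}(k)}\|_\infty\le\eta$ and $|\hat x_k-g_k(w_k)|\le\eta$ for $k>d$;
3. $p_T=1$, and for $j<T$,
$$p_j=\sum_{k\in\mathrm{ch}(j)}p_ks_{kj}+\rho_j,\qquad|\rho_j|\le\eta\sum_{k\in\mathrm{ch}(j)}|p_k|.$$

The run returns $\hat x_T$ and $u=(p_1,\dots,p_d)$.

A $0$-run is the exact reverse mode. Condition 2 asks each library routine to be stable on its own. Different calls may perturb the same variable differently. Condition 3 absorbs the errors made in evaluating $s_k$ and in the reverse sweep.

Standard floating-point arithmetic, without overflow or underflow (Higham, 2002), produces such runs. For smooth functions and for routines that branch by comparing their arguments, take $w_k=\hat x_{\mathrm{pa}(k)}$. The same choice works for a fixed piecewise polynomial routine whose tests are evaluated exactly in a constant number of words. For the spectral functions, a backward stable eigensolver returns, up to rounding, an eigendecomposition of a nearby matrix (Demmel, 1997). That matrix is $w_k$. On bounded ranges, $\eta$ is the unit roundoff times a polynomial in $T$ and the matrix order.

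## 3 Provably Stable Automatic Subdifferentiation

Throughout, $Q=x+[-\delta,\delta]^d$ with $0<\delta\le1$, and $y$ is uniform on $Q$.

**Assumption 3.1** (Lipschitz library). Each library function is tame and Lipschitz on its domain, which is a compact box, and its rule is bounded. There is a fixed margin $\gamma>0$ such that, for all inputs in $Q$, the exact argument of each call has $\ell_\infty$-distance at least $\gamma$ from the complement of its box.

The boxes are operating ranges, which exclude overflow and division by zero. The assumption says nothing about distances to kinks.

**Definition 3.1** (Standard library). Such a library is *standard* if it consists of:

- finitely many semialgebraic functions with semialgebraic rules;
- finitely many functions analytic near their boxes, with their gradients;
- the spectral functions of all orders up to $n\ge1$, on matrices with entries in $[-M,M]$.

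The *fixed data* of the library are the two finite lists, $M$ and $\gamma$. They do not include $n$.

**Theorem 3.1** (A Stable Cheap Subgradient Principle). *Let $f$ be computed by a straight-line program of depth $D$ that satisfies Assumption 3.1, and let $0<\eta\le1/4$. Then every $\eta$-run at $y$ has $|\hat x_T-f(y)|\le\kappa\eta$, and*
$$\mathbb E\Big[\sup_{\eta\text{-runs at }y}\|u-\nabla f(y)\|_\infty\Big]\le\kappa\,\frac\eta\delta.\tag{3}$$
*This holds with each of the following choices of $\kappa$.*

*(i) A constant that depends only on the program.*

*(ii) If the library is standard, $\kappa=\big(n\log_2(1/\eta)\big)^{cD}$, where $c$ depends only on the fixed data.*

The supremum is inside the expectation, so the rounding errors may depend on $y$.

Let $\varepsilon,\beta\le1/2$. By Markov's inequality, if $\kappa\eta\le\beta\varepsilon\delta$, then with probability at least $1-\beta$ the output is within $\varepsilon$ of a subgradient at a point within $\delta$ of $x$. In case (ii), put $B=\log_2(1/(\beta\varepsilon\delta))$. The condition holds for $\log_2(1/\eta)=B+c'D\log_2(nDB)$ with a large enough constant $c'$. Since $\log T=O(D\log 2n)$ once unused variables are removed, this gives the word length (2).

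In particular, as $\varepsilon\to0$, about $3\log_2(1/\varepsilon)$ bits make the forward error, the backward error and the failure probability all at most $\varepsilon$.

**Example 3.1** (The branches need not be right). Compute $\mathrm{ReLU}((1+y^{2^b})-1)$ on $[1/4,1/2]$ by $b$ squarings. With fewer than $2^b$ bits, the argument of ReLU rounds to zero for every $y$, and ReLU reports slope $0$ instead of $1$. Following the true branches thus takes exponentially many bits, whereas (2) is nearly linear in $b$.

Similarly, suppose that a symmetry gives $A(y)$ a double eigenvalue for all $y$. At every precision, rounding decides which eigenvectors are returned. Theorem 3.1 still applies.

### 3.1 A Chain Rule under Rounding

The reverse sweep enters our proofs through one identity. For every run and all real numbers $\xi_1,\dots,\xi_T$,
$$\xi_T-\sum_{j\le d}u_j\xi_j=\sum_{k>d}p_k\big(\xi_k-s_k\cdot\xi_{\mathrm{pa}(k)}\big)-\sum_{j<T}\rho_j\xi_j.\tag{4}$$
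Indeed, condition 3 gives $\sum_{k>d}p_k\,s_k\cdot\xi_{\mathrm{pa}(k)}=\sum_{j<T}(p_j-\rho_j)\xi_j$.

Now move the input along a line. Nearly worst-case rounding errors can be chosen as tame functions of the position. A tame function of size $\eta$ oscillates a bounded number of times, so the integral of the absolute value of its derivative is $O(\eta)$. We can therefore differentiate the rounded computation itself and apply (4).

This argument does not need continuity. A *branching program* is a finite list of straight-line programs, called its branches, whose library functions are tame and have rules. A run may follow any branch. Given a function $f$, call a run at $y$ *$(\alpha,K)$-good* if $|\hat x_T-f(y)|\le\alpha$ and all $|\hat x_k|$, $|s_{kj}|$ and $|p_k|$ are at most $K$.

**Theorem 3.2** (A Chain Rule under Rounding). *For every branching program and every tame function $f$, there is a constant $N$ with the following property. For every cube $Q$ in the domain of $f$, all $\alpha,\eta\ge0$ and all $K\ge1$,*
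$$\mathbb E\Big[\sup_{(\alpha,K)\text{-good }\eta\text{-runs at }y}\|u-\nabla f(y)\|_\infty\Big]\le N\,\frac{\alpha+K^2\eta}{\delta},$$
*where an empty supremum is zero.*

*Suppose further that the program uses only constants, $+,-,\times,\div,\sqrt{\cdot}$ and sign tests, has at most $T$ variables on each branch, and computes $f$ in exact arithmetic. Then $\log N\le T^{O(1)}$.*

So a run that has an accurate value and no huge intermediate numbers has an accurate gradient, outside a small set of inputs. The case $\alpha=\eta=0$ is the known correctness of AD almost everywhere.

### 3.2 The algorithm

> **Algorithm 1: Stable subdifferentiation**
>
> **Input:** $x$ and $\delta$.
> 1. Draw $y$ uniformly from $Q$, to working precision.
> 2. Evaluate the program at $y$ and run the reverse mode.
>
> **Return:** $\hat x_T$ and $u$.

Condition 1 of Definition 2.2 covers the rounding of $y$, so finitely many random bits suffice. Apart from drawing $y$, the operation count is that of the reverse mode. It is at most $5$ times the count for $f$ when the program uses sums, products, reciprocals, $\exp$, $\log$ and ReLU (Bolte et al., 2023, Corollary 1). The reverse step for the spectral functions of one matrix takes a constant number of matrix products.

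#### Controlling the library along polynomial curves

The bound on $N$ in Theorem 3.2 calls for a precision polynomial in the *size* of the program. To replace size by depth, we approximate every intermediate variable, along a line, by a piecewise polynomial of degree
$$r=\lceil\log_2(1/\eta)\rceil.$$
The next lemma lets us return to degree $r$ after every call. It also bounds the effect of wrong derivatives along the approximating curves.

**Lemma 3.1** (Library functions along polynomial curves). *For a standard library there is a constant $c_0$, depending only on the fixed data, such that the following holds with $H=(nr)^{c_0}$. Let $g$ be a library function with rule $G$. Let $P$ be a polynomial curve of degree at most $r$ in the box of $g$, defined on a compact interval $J$ of length at most $2$. Suppose $\|P'\|_\infty\le V$, where $V\ge1$.*

*(a) There is a piecewise polynomial $q$ of degree less than $r$, with at most $H$ pieces, such that*
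$$|q|\le HV\qquad\text{and}\qquad\int_J|(g\circ P)'-q|\,dt\le HV\eta.$$

*(b) For every $\tau\ge\eta$,*
$$\int_J\sup\big\{|s\cdot P'(t)-(g\circ P)'(t)|:\ s\in G(w),\ \|w-P(t)\|_\infty\le\tau\big\}\,dt\le HV\tau.$$

#### Subgradients at the given point

In exact arithmetic there is no need to move $x$. Write $g'(a;v)$ for the one-sided directional derivative, which exists for tame locally Lipschitz $g$. The *tangent program* at $x$ has the same graph as the program for $f$, with each $g_k$ replaced by the tame Lipschitz function $g_k'(x_{\mathrm{pa}(k)};\cdot)$. As in Kakade and Lee (2018), we use one random direction.

> **Algorithm 2: Exact subdifferentiation**
>
> **Input:** $x$.
> 1. Evaluate the program at $x$, and draw a standard Gaussian $v\in\mathbb R^d$.
> 2. Evaluate the tangent program at $v$ and run the reverse mode on it.
>
> **Return:** $f(x)$ and the vector $u$ from step 2.

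**Theorem 3.3** (Cheap subgradients with linear algebra). *Suppose each $g_k$ is tame, and Lipschitz near its argument $x_{\mathrm{pa}(k)}$. For any choice of rules in the tangent program, Algorithm 2 returns $u\in\partial f(x)$ almost surely.*

*Suppose further that each library function is of one of three kinds: $C^1$ with a gradient computable at constant overhead, qualified in the sense of Kakade and Lee, or spectral. Charge $\Theta(n^3)$ for an exact eigendecomposition of order $n$. Then the rules can be chosen so that the cost is $O(\mathrm{Runtime}^*(f;x))$, where $\mathrm{Runtime}^*$ is the largest limiting cost of evaluating $f$ at inputs tending to $x$.*

### 3.3 The dependence on depth

The rate $\eta/\delta$ in (3) is sharp, and $\kappa$ must be exponential in the depth. This is so even when no intermediate variable is ill-conditioned.

**Proposition 3.1.** *For every $b\ge1$ and $0<\delta\le1$ there is a program of size $O(b)$ in one variable with the following properties. It uses constants, $+$, $-$, $|\cdot|$ and ReLU. All its variables are $1$-Lipschitz and bounded by $1$ on $Q=[-\delta,\delta]$. The left side of (3) is at least $\min\{1/2,\ 2^b\eta/\delta\}$.*

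Stochastic optimization methods often need only an estimate of $\mathbb E\nabla f(y)$ with small bias. This vector belongs to the Goldstein subdifferential $\operatorname{conv}\bigcup_{y\in Q}\partial f(y)$. For this purpose we can also perturb the inside of the program. Bias parameters play a related role in Lee et al. (2023) and Jordan et al. (2023).

Replace each call by $g_k(x_{\mathrm{pa}(k)}+o_k)$, where the coordinates of the *offsets* $o_k$ are independent and uniform on $[-\omega,\omega]$, with $0<\omega\le1$.

**Proposition 3.2.** *Let the library be standard, and let $S\ge1$. Suppose that the following hold for all $y\in Q$ and all offsets.*

- *The exact arguments lie in their boxes.*
- *Every variable is $S$-Lipschitz in $(y,o)$ for the maximum norm.*
- *In every $\eta$-run, $\sum_k|p_k|\le S$, and the values are within $S\eta$ of the exact ones.*

*Then, for any measurable choice of $\eta$-runs of the modified program,*
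$$\|\mathbb Eu-\mathbb E\nabla f(y)\|_\infty\le\frac{S\omega}{\delta}+(nr)^{O(1)}\,\frac{TS^3\eta}{\omega}.$$

Taking $\omega=\varepsilon\delta/(2S)$ gives bias $\varepsilon$ with $O(\log(nTS/(\varepsilon\delta)))$ bits. Depth now matters only through the condition number $S$.

## 4 Discussion and Open Questions

**Precision:** The lower bound of Proposition 3.1 and the upper bound (2) differ by a logarithmic factor in the depth term. We do not know whether $\kappa=(2n)^{O(D)}$ suffices for every standard library. The lower bound also concerns Algorithm 1 only. Another method with constant overhead might need fewer bits, or no randomness.

**The library:** Eigenvectors and QR factors are discontinuous at degenerate matrices, so Theorem 3.1 does not cover them there. Theorem 3.2 applies to the runs whose values are accurate and whose intermediate derivatives remain moderate. When eigenvectors serve only to build a Lipschitz matrix function, our results favor making that function the library primitive.

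## References

- S. Basu, R. Pollack and M.-F. Roy. *Algorithms in Real Algebraic Geometry*, 2nd ed. Springer, 2006.
- W. Baur and V. Strassen. The complexity of partial derivatives. *Theoret. Comput. Sci.* 22, 1983.
- D. Bertoin, J. Bolte, S. Gerchinovitz and E. Pauwels. Numerical influence of ReLU'(0) on backpropagation. *NeurIPS*, 2021.
- J. Bolte, R. Boustany, E. Pauwels and B. Pesquet-Popescu. On the complexity of nonsmooth automatic differentiation. *ICLR*, 2023.
- J. Bolte and E. Pauwels. Conservative set valued fields, automatic differentiation, stochastic gradient methods and deep learning. *Math. Program.* 188, 2021.
- E. Bombieri and J. Pila. The number of integral points on arcs and ovals. *Duke Math. J.* 59, 1989.
- R. Boustany. On the numerical reliability of nonsmooth autodiff: a MaxPool case study. *TMLR*, 2024.
- J. Burke, A. Lewis and M. Overton. A robust gradient sampling algorithm for nonsmooth, nonconvex optimization. *SIAM J. Optim.* 15, 2005.
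- F. Clarke. *Optimization and Nonsmooth Analysis*. Wiley, 1983.
- D. Davis, D. Drusvyatskiy, S. Kakade and J. D. Lee. Stochastic subgradient method converges on tame functions. *Found. Comput. Math.* 20, 2020.
- J. Demmel. *Applied Numerical Linear Algebra*. SIAM, 1997.
- L. van den Dries. *Tame Topology and O-minimal Structures*. Cambridge University Press, 1998.
- A. Griewank, K. Kulshreshtha and A. Walther. On the numerical stability of algorithmic differentiation. *Computing* 94, 2012.
- N. Higham. *Accuracy and Stability of Numerical Algorithms*, 2nd ed. SIAM, 2002.
- J.-B. Hiriart-Urruty and D. Ye. Sensitivity analysis of all eigenvalues of a symmetric matrix. *Numer. Math.* 70, 1995.
- M. Jordan, G. Kornowski, T. Lin, O. Shamir and M. Zampetakis. Deterministic nonsmooth nonconvex optimization. *COLT*, 2023.
- S. Kakade and J. D. Lee. Provably correct automatic subdifferentiation for qualified programs. *NeurIPS*, 2018. arXiv:1809.08530.
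- T. Kato. *Perturbation Theory for Linear Operators*, 2nd ed. Springer, 1976.
- K. Khan and P. Barton. A vector forward mode of automatic differentiation for generalized derivative evaluation. *Optim. Methods Softw.* 30, 2015.
- W. Lee, S. Park and A. Aiken. On the correctness of automatic differentiation for neural networks with machine-representable parameters. *ICML*, 2023.
- W. Lee, H. Yu, X. Rival and H. Yang. On correctness of automatic differentiation for non-differentiable functions. *NeurIPS*, 2020.
- Y. Nesterov. Lexicographic differentiation of nonsmooth functions. *Math. Program.* 104, 2005.
- S. Park, Y. Park and G. Hwang. Floating-point networks with automatic differentiation can represent almost all floating-point functions and their gradients. arXiv:2605.01702, 2026.
- S. Schechtman. The gradient's limit of a definable family of functions admits a variational stratification. arXiv:2402.08272, 2024.
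- A. Shapiro. On concepts of directional differentiability. *J. Optim. Theory Appl.* 66, 1990.
- D. Sun and J. Sun. Semismooth matrix-valued functions. *Math. Oper. Res.* 27, 2002.
- W. Wang, Z. Dang, Y. Hu, P. Fua and M. Salzmann. Backpropagation-friendly eigendecomposition. *NeurIPS*, 2019.
- Y. Yomdin. Volume growth and entropy. *Israel J. Math.* 57, 1987.

## A Proofs

We begin with two technical lemmas. Derivatives of tame functions of one variable are taken pointwise, outside a finite set.

**Lemma A.1** (Selecting nearly worst cases). *Let $Z$ be a tame set of triples $(\theta,t,z)$, where $t\in\mathbb R$ and $\theta,z$ are vectors. Suppose $z_1$ is bounded on each fiber $Z_{\theta,t}$. There is a constant $N$ such that, for every $\theta$, some tame selection $z(t)\in Z_{\theta,t}$ on $E=\{t:Z_{\theta,t}\ne\emptyset\}$ satisfies*
$$|z_1(t)|\ge\tfrac12\sup_{Z_{\theta,t}}|z_1|,\qquad\int_E|z_j'|\,dt\le N\sup_E|z_j|\quad\text{for all }j.$$
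*Suppose $Z$ is given by a formula with a bounded number of quantifier blocks, $\ell$ variables in all, and at most $\sigma\ge2$ polynomials of degree at most $\sigma$. Then one can take $N\le\sigma^{\ell^{O(1)}}$.*

*Proof.* Let $Z^*\subset Z$ be the set where the first inequality holds. Its fibers are nonempty over $E$. Take a selection of $Z^*$ that is jointly tame in $(\theta,t)$. The level sets $\{t:z_j(\theta,t)=c\}$ have at most $N_1$ components, uniformly in $\theta$ and $c$. For fixed $\theta$, only finitely many of them are infinite. Changing variables on the intervals of monotonicity gives $\int_E|z_j'|\le2N_1\sup_E|z_j|$.

For the second statement we use quantifier elimination (Basu et al., 2006, Theorem 14.16). A formula of the stated kind is equivalent to a disjunction of conjunctions of sign conditions, whose number, lengths and degrees are at most $\sigma^{\ell^{O(1)}}$. Apply this to $Z^*$. With one new variable $\zeta$, replace each conjunction $\{F_a=0,\ R_b>0\}$ by
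$$\Big\{F_a=0,\quad R_b\ge0,\quad\zeta\prod_bR_b=1\Big\}.$$
The resulting set is closed and projects onto $Z^*$. In each fiber, select the lexicographically first point of least norm. The graph of each coordinate of this selection is described with two further quantifier blocks. A second elimination describes its level sets by $\sigma^{\ell^{O(1)}}$ univariate polynomials of degree $\sigma^{\ell^{O(1)}}$. This bounds $N_1$ as claimed. $\square$

Call a function $\varphi$ *algebraic of degree at most $\sigma$* if $R(t,\varphi(t))\equiv0$ for some nonzero polynomial $R$ of degree at most $\sigma$. Such a function takes all but finitely many of its values at most $\sigma$ times. If it is piecewise $C^1$, then for every measurable $F\ge0$,
$$\int_JF(\varphi)\,|\varphi'|\,dt\le\sigma\int_{\varphi(J)}F(c)\,dc.\tag{5}$$

**Lemma A.2** (Reducing the degree). *Let $r,\sigma\ge2$ and $V\ge1$. Let $\varphi$ be $V$-Lipschitz on a compact interval $J$ of length at most $2$. Suppose $\varphi$ is a sum of at most $\sigma$ continuous functions, each bounded by $\sigma$ and algebraic of degree at most $\sigma$. Then some piecewise polynomial $q$ of degree less than $r$, with $(\sigma r)^{O(1)}$ pieces, satisfies*
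$$|q|\le2V,\qquad\int_J|\varphi'-q|\,dt\le(\sigma r)^{O(1)}V2^{-r}.$$

*Proof.* Let $\psi$ be a summand, with $R(t,\psi)=0$ and $R$ squarefree. Remove the $O(\sigma^2)$ zeros of the leading coefficient and of the discriminant of $R$ in its second variable. On each remaining interval, $\psi$ is analytic and is a simple root of one irreducible factor $R_0$. Repeated differentiation gives
$$\psi^{(j)}=\frac{R_j(t,\psi)}{(\partial_2R_0)(t,\psi)^{2j-1}},\qquad\deg R_j\le2j\sigma.$$
By Bézout's theorem, $\psi^{(j)}$ either vanishes identically on that interval or has at most $2j\sigma^2$ zeros there. So $J$ splits, up to endpoints, into $(\sigma r)^{O(1)}$ open intervals on which the derivatives of orders $r+1$ and $r+2$ of all summands keep their signs.

Fix such an interval $I$, and let $t\in I$ have distance $h$ from its endpoints. Since $|\psi^{(r+1)}|$ is monotone, it is at least $|\psi^{(r+1)}(t)|$ on $(t-h,t)$ or on $(t,t+h)$. Take the finite difference of $\psi$ of order $r+1$ across that segment, with step $h/(r+1)$. Its absolute value is at most $2^{r+1}\sigma$. The mean value theorem for differences, summed over the summands, gives
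$$|\varphi^{(r+1)}(t)|\le\sigma^2\big(2(r+1)/h\big)^{r+1}.$$

Set $q=0$ within $2^{-r}$ of the endpoints of $I$. Divide the rest of $I$ geometrically into $O(\sigma r)$ subintervals, each of length at most $h/(200\sigma)$, where $h\ge2^{-r}$ is now the distance from the subinterval to the endpoints. On each, let $q$ be a Taylor polynomial of $\varphi'$ of degree $r-1$. There,
$$|\varphi'-q|\le\frac{\sigma^2(2(r+1))^{r+1}}{r!\,(200\sigma)^r\,h}\le(4e)^{r+1}100^{-r}\le2^{-r}.$$
The two end segments of $I$ contribute at most $2V2^{-r}$ to the integral. Summing over $I$ proves the lemma. $\square$

### A.1 Proof of Theorem 3.2

It suffices to treat one branch and one coordinate $i$, and then to add the bounds. Put $t=y_i$. Let $\theta$ consist of the other coordinates of $y$, the endpoints of the range of $t$, and $\alpha,\eta,K$.

Where $\partial_if(y)$ exists, let $Z_{\theta,t}$ be the set of good runs at $y$. Adjoin to each run the coordinates
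$$z_1=u_i-\partial_if(y),\qquad a=\hat x_T-f(y),\qquad h_k=w_k-\hat x_{\mathrm{pa}(k)},$$
$$e_j=\hat x_j-y_j\quad(j\le d),\qquad e_k=\hat x_k-g_k(w_k)\quad(k>d).$$
The set $Z$ is tame, and $z_1$ is bounded on each fiber. Take the selection from Lemma A.1, with constant $N_0$.

By Definition 2.1, for all but finitely many $t\in E$,
$$\hat x_k'-s_k\cdot\hat x_{\mathrm{pa}(k)}'=e_k'+s_k\cdot h_k'\qquad(k>d).$$
Also $\hat x_T'=\partial_if+a'$, and $\hat x_j'=\mathbf 1\{j=i\}+e_j'$ for $j\le d$. Identity (4) with $\xi=\hat x'$ becomes
$$z_1=a'-\sum_{k\le T}p_ke_k'-\sum_{k>d}p_k\,s_k\cdot h_k'+\sum_{j<T}\rho_j\hat x_j'.$$
We have $|a|\le\alpha$, $|e_k|\le\eta$, $\|h_k\|_\infty\le\eta$, $|\hat x_j|\le K$ and $|\rho_j|\le TK\eta$. Hence
$$\int_E|z_1|\,dt\le N_0(\alpha+3T^2K^2\eta).$$
The supremum over good runs is at most $2|z_1|$. It is a tame, hence measurable, function of $y$. Divide by $2\delta$ and average over the other coordinates to obtain the bound.

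For an arithmetic program there are at most $2^T$ branches. The graph of $f$ has an existential description with $O(T)$ variables and $2^{O(T)}$ polynomials of bounded degree. Describing $\partial_if$ takes a bounded number of further quantifier blocks, and a run has $O(T)$ coordinates. Lemma A.1 gives $N_0\le2^{T^{O(1)}}$. The sum over branches and coordinates preserves this bound. $\square$

### A.2 Proof of Lemma 3.1

Implied constants depend only on the fixed data. Note that $r\ge2$ and $2^{-r}\le\eta$.

**Semialgebraic functions.** The graph of $g\circ P$ is described without quantifiers by $O(1)$ polynomials of degree $O(r)$. It has empty interior, so the product of the nonzero ones vanishes on it. Lemma A.2 gives (a).

For (b), apply Lemma A.1 to the tuples $(z_1,a,h,s)$ with
$$\|h\|_\infty\le\tau,\qquad s\in G(P+h),\qquad a=g(P+h)-g(P),\qquad z_1=s\cdot P'-(g\circ P)'.$$
The formula has $O(1)$ variables and polynomials, and degree $O(r)$, so $N=r^{O(1)}$. Along the selection, Definition 2.1 gives $z_1=a'-s\cdot h'$. Since $|a|=O(\tau)$ and $s$ is bounded, $\int_J|z_1|\le r^{O(1)}\tau$.

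**Analytic functions.** The Chebyshev expansion of $g$ converges geometrically on the box, together with its gradient. So some polynomial $\tilde g$ of degree $O(r)$ is within $\eta$ of $g$ in the $C^1$ norm. Lemma A.2 for $\tilde g\circ P$ gives (a). Part (b) holds because $\nabla g$ is Lipschitz on the box.

**Spectral functions.** We may suppose that the order is $n$. Matrix norms are Frobenius norms, and $[X,Y]=XY-YX$. Both $\lambda_l$ and $W\mapsto W_+$ are $1$-Lipschitz. Since $0\le\Gamma_{ab}\le1$, the map $\Gamma_W$ does not increase norms. Comparing entries in the basis $U$ shows that
$$\Gamma_W([\Omega,W])=[\Omega,W_+]\qquad\text{for every matrix }\Omega.\tag{6}$$

*The rules.* Along a tame curve $W(t)$ with a tame unit eigenvector $v(t)$, differentiating $\lambda_l=v^\top Wv$ gives $\lambda_l'=v^\top W'v$. For the positive part, choose $U(t)$ and $\nu(t)$ tame, and put $\Omega=U'U^\top$. Outside a finite set,
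$$W'=U\,\mathrm{diag}(\nu')\,U^\top+[\Omega,W],\qquad(W_+)'=U\,\mathrm{diag}(\mathbf 1\{\nu>0\}\nu')\,U^\top+[\Omega,W_+].$$
By (6), $\Gamma_W(W')=(W_+)'$. Thus both rules satisfy Definition 2.1.

*The spectrum along a polynomial curve.* Write $A(t)$ for the matrix $P(t)$. By Rellich's theorem (Kato, 1976, Chapter II, Theorem 6.1),
$$A=\sum_i\mu_i\Pi_i,$$
where the $\mu_i$ are distinct analytic functions and the $\Pi_i$ are analytic, mutually orthogonal projections with sum $I$.

We claim that $\mu_i$, $\mu_i-\mu_j$, and the entries of $\Pi_i$ and $\mu_i\Pi_i$ are algebraic of degree $(nr)^{O(1)}$. The product $\chi(t,\lambda)=\prod_i(\lambda-\mu_i(t))$ is the squarefree part of the characteristic polynomial, so it is a polynomial of degree at most $nr$. Let
$$\Psi(t,\lambda,\mu)=\frac{\chi(t,\lambda)-\chi(t,\mu)}{\lambda-\mu}.$$
Then $\Psi(t,A,\mu_i)=\partial_\lambda\chi(t,\mu_i)\,\Pi_i$. Hence $z=(\Pi_i)_{ab}$ is a root of
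$$\prod_j\big(z\,\partial_\lambda\chi(t,\mu_j)-\Psi(t,A,\mu_j)_{ab}\big).$$
This product is symmetric in the $\mu_j$, so it is a polynomial in $(t,z)$ of degree $(nr)^{O(1)}$. It is nonzero, since its leading coefficient in $z$ is the discriminant of $\chi$, up to sign. Replacing $\Psi$ by $\mu_j\Psi$ handles $\mu_i\Pi_i$, and $\prod_{i,j}(z-\mu_i+\mu_j)$ handles the differences. This proves the claim.

Part (a) now follows from Lemma A.2. The function $\lambda_l\circ A$ is a continuous root of $\chi$. An entry of $A_+$ is the sum of the continuous functions $(\mu_i)_+(\Pi_i)_{ab}$. At each $t$, such a function equals $0$ or $(\mu_i\Pi_i)_{ab}$, so it is algebraic of degree $(nr)^{O(1)}$. All these functions are bounded by $nM$, and $g\circ P$ is $nV$-Lipschitz.

For (b), put $\Omega=\sum_i\Pi_i'\Pi_i$, as in Kato (1976). Differentiating the relations $\Pi_i\Pi_j=\mathbf 1\{i=j\}\Pi_i$ gives $\Pi_i'=[\Omega,\Pi_i]$. Therefore
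$$A'=\sum_i\mu_i'\Pi_i+[\Omega,A],\qquad\int_J\|\Omega\|\,dt\le(nr)^{O(1)},\tag{7}$$
where the bound follows from (5) for the entries of the $\Pi_i$. Put $\tau_1=n\tau$. Every matrix $W$ allowed in (b) has $\|W-A(t)\|\le\tau_1$.

*Eigenvalues.* Near all but finitely many $t$, the function $\lambda_l\circ A$ equals a single $\mu_j$. If $v$ is a unit eigenvector for $\lambda_l(W)$, then $\|(A-\mu_j)v\|\le2\tau_1$. By (7),
$$v^\top A'v-\mu_j'=\sum_{i\ne j}(\mu_i-\mu_j)'\,\|\Pi_iv\|^2+v^\top[\Omega,A-\mu_j]v.$$
The absolute value of the right side is at most
$$\sum_{i\ne j}|(\mu_i-\mu_j)'|\,\min\Big\{1,\frac{4\tau_1^2}{(\mu_i-\mu_j)^2}\Big\}+4\tau_1\|\Omega\|.$$
Sum over all pairs $i\ne j$ to remove the dependence on $j$. Since $\int_{\mathbb R}\min\{1,4\tau_1^2/c^2\}\,dc=8\tau_1$, (5) and (7) bound the integral by $(nr)^{O(1)}\tau$.

*The positive part.* Outside a finite set,
$$(A_+)'=\sum_i\mathbf 1\{\mu_i>0\}\mu_i'\Pi_i+[\Omega,A_+].$$
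We compare this with $\Gamma_W(A')$ term by term. By (6),
$$\|\Gamma_W([\Omega,A])-[\Omega,A_+]\|\le\|[\Omega,A-W]\|+\|[\Omega,W_+-A_+]\|\le4\tau_1\|\Omega\|.$$

Next let $v$ be a unit eigenvector of $A$ with eigenvalue $\mu\ne0$, and put $\tilde v=U^\top v$. Then $\sum_a(\nu_a-\mu)^2\tilde v_a^2\le\tau_1^2$. Call an index $a$ bad if $\mathbf 1\{\nu_a>0\}\ne\mathbf 1\{\mu>0\}$. The sum of $\tilde v_a^2$ over bad indices is at most $\tau_1^2/\mu^2$. Moreover, $\Gamma_{ab}=\mathbf 1\{\mu>0\}$ unless $a$ or $b$ is bad. Hence
$$\|\Gamma_W(vv^\top)-\mathbf 1\{\mu>0\}vv^\top\|\le\min\{1,2\tau_1/|\mu|\}.$$
Write each $\Pi_i$ as a sum of at most $n$ matrices $vv^\top$. A function $\mu_i$ that vanishes identically contributes nothing. We obtain
$$\|\Gamma_W(A')-(A_+)'\|\le4\tau_1\|\Omega\|+n\sum_i|\mu_i'|\min\{1,2\tau_1/|\mu_i|\}.$$
Since $\tau\ge\eta$, we have $\int_{-nM}^{nM}\min\{1,2\tau_1/|c|\}\,dc=O(nr\tau)$. Again (5) and (7) bound the integral by $(nr)^{O(1)}\tau$. $\square$

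### A.3 Completing the proof of Theorem 3.1

Discard the variables with no path to $x_T$; their adjoints vanish in every run. Let $H\ge2$ bound the number of arguments of each call, its Lipschitz constant for the maximum norm, and $\|s\|_1$ for every $s$ in its rule. In part (ii), take $H=(nr)^{c_0}$ from Lemma 3.1, increasing $c_0$ if necessary.

**Step 1: bounds on all runs.** There are at most $(1+H)^D\le H^{2D}$ variables. The error in $\hat x_k$ is at most $\eta+H(\eta+e)$, where $e$ is the largest error among its parents. By induction, a variable of depth $j$ satisfies
$$|\hat x_k-x_k(y)|\le H^{3j}\eta.\tag{8}$$
This proves the statement about values.

Next, $|p_j|\le\sum_{k\in\mathrm{ch}(j)}|p_k|(|s_{kj}|+\eta)$, and $\sum_{j\in\mathrm{pa}(k)}(|s_{kj}|+\eta)\le2H$. Expanding along the paths to $x_T$ gives
$$\sum_k|p_k|\le(1+2H)^D\le H^{3D},\qquad\sum_j|\rho_j|\le H^{3D+1}\eta.\tag{9}$$

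The boxes are compact, so every run is $(H^{3D}\eta,K)$-good for some $K$ that depends only on the program. Theorem 3.2 proves part (i). It also shows that, for almost every $y$, a $0$-run returns $\nabla f(y)$.

For part (ii), put $\tau=3H^{3D}\eta$. If $\tau>\gamma$, then (9) bounds the error by $2H^{3D}\le6H^{6D}\eta/(\gamma\delta)$, which suffices. So assume $\tau\le\gamma$.

**Step 2: approximation along a line.** Fix a coordinate $i$ and all other coordinates of $y$. Let $t=y_i$ range over its interval $I$, of length $2\delta\le2$. For each variable $x_k$ of depth $j$, we construct a continuous piecewise polynomial $P_k$ on $I$, of degree at most $r$, such that
$$P_k\text{ has at most }H^{2j}\text{ pieces},\qquad|P_k'|\le H^j,\qquad|P_k-x_k|\le H^{3j}\eta.\tag{10}$$

For inputs and constants take $P_k=x_k$. Now let $x_k$ have depth $j+1$. The curve $P_{\mathrm{pa}(k)}$ is polynomial on each of at most $H^{2j+1}$ intervals. It stays in the box of $g_k$, because $H^{3j}\eta<\gamma$. Apply Lemma 3.1(a) on each interval, with $V=H^j$. Let $P_k$ be the antiderivative of the resulting function $q$ that agrees with $g_k\circ P_{\mathrm{pa}(k)}$ at the left endpoint of $I$. Then
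$$\int_I\big|P_k'-(g_k\circ P_{\mathrm{pa}(k)})'\big|\,dt\le H^{3j+2}\eta.\tag{11}$$
The first two properties in (10) hold at depth $j+1$ by construction. The third follows from
$$|P_k-x_k|\le H^{3j+2}\eta+H^{3j+1}\eta\le H^{3j+3}\eta.$$

**Step 3: comparison with the runs.** By (8) and (10), every run at the point with parameter $t$ has $\|w_k-P_{\mathrm{pa}(k)}(t)\|_\infty\le\tau$. Define
$$\Delta_k(t)=\sup\big\{|P_k'(t)-s\cdot P_{\mathrm{pa}(k)}'(t)|:\ s\in G_k(w),\ \|w-P_{\mathrm{pa}(k)}(t)\|_\infty\le\tau\big\}.$$
Combining (11) with Lemma 3.1(b) on each interval gives
$$\int_I\Delta_k\,dt\le H^{3D}(\eta+\tau)\le4H^{6D}\eta.$$

Use (4) with $\xi_k=P_k'(t)$. On the inputs, $\xi_j=\mathbf 1\{j=i\}$. By (9) and (10), outside a finite set of $t$, every run satisfies
$$|P_T'(t)-u_i|\le\Phi(t):=H^{3D}\sum_{k>d}\Delta_k(t)+H^{4D+1}\eta.$$
The function $\Phi$ does not depend on the run, and $\int_I\Phi\,dt\le6H^{11D}\eta$.

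A $0$-run is also an $\eta$-run, and it returns $\nabla f(y)$ almost everywhere. So on almost every line, for almost every $t$,
$$\sup_{\eta\text{-runs}}|u_i-\partial_if(y)|\le2\Phi(t).$$
Average over $t$ and over the lines, and sum over the at most $H^{2D}$ inputs. The left side of (3) is at most $6H^{13D}\eta/\delta$. Since $H=(nr)^{c_0}$, part (ii) follows. $\square$

### A.4 Proof of Theorem 3.3

Directional derivatives of locally Lipschitz functions obey the chain rule (Shapiro, 1990). So the tangent program computes the tame function $F=f'(x;\cdot)$. Apply Theorem 3.2 to it with $\alpha=\eta=0$, for all integers $K$ and a countable family of cubes covering $\mathbb R^d$. Almost surely, $u=\nabla F(v)$.

For any vector $h$ and any $a>0$,
$$F(v+ah)-F(v)=\lim_{t\downarrow0}\frac{f(x+tv+tah)-f(x+tv)}{t}\le a\,f^\circ(x;h).$$
Dividing by $a$ and letting $a\downarrow0$ gives $u\cdot h\le f^\circ(x;h)$. Hence $u\in\partial f(x)$.

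It remains to implement the tangent calls. For a $C^1$ function, the tangent call is linear. For a qualified function, the overloading routine of Kakade and Lee computes it at constant overhead, on a branch taken at inputs arbitrarily close to the argument. The routine selects one of finitely many linear forms and returns its gradient, which is a rule.

For the spectral functions, let $W=U\,\mathrm{diag}(\nu)\,U^\top$ be the argument and $X$ the direction. Partition $\tilde X=U^\top XU$ into blocks according to the distinct eigenvalues of $W$.

- The directional derivatives of the ordered eigenvalues are the ordered eigenvalues of the diagonal blocks of $\tilde X$ (Hiriart-Urruty and Ye, 1995).
- The directional derivative of $W_+$ is $UYU^\top$. Here $Y=\Gamma\circ\tilde X$, except that its diagonal block for the eigenvalue zero is the positive part of the corresponding block of $\tilde X$ (Sun and Sun, 2002).

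Each tangent call is therefore a program made of linear maps and spectral functions of blocks of total order at most $n$. With the rules of Section 2.1, its forward and reverse sweeps cost $O(n^3)$. $\square$

### A.5 Proofs of Propositions 3.1 and 3.2

*Proof of Proposition 3.1.* Use the program (1) with $z_{j+1}=|z_j|-\delta2^{-j-1}$ and $\mathrm{ReLU}'(0)=0$. The numbers $\zeta_j=2^jz_j/\delta$ lie in $[-1,1]$ and satisfy $\zeta_{j+1}=2|\zeta_j|-1$. All variables are $1$-Lipschitz and bounded by $1$, and $f\equiv0$.

Let the input be a multiple of $\delta2^{-b}$ in $(-\delta,\delta)$. Write $\zeta_0$ in lowest terms, with denominator $2^l$ and $0\le l\le b$. Each step halves the denominator until $\zeta_l=0$, and the later terms are $-1,1,1,\dots$. So exactly one $z_j$ vanishes.

AD assigns to the $j$-th summand of (1) the derivative $-\mathbf 1\{z_j=0\}$ with respect to $z_j$. It therefore returns $-\prod_{j<l}\operatorname{sign}(z_j)=\pm1$.

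This exact computation is an $\eta$-run at every $y$ within $\eta$ of the input. There are $2^{b+1}-1$ such inputs, with spacing $\delta2^{-b}$. The probability that $y$ is within $\eta$ of one of them is at least $\min\{1/2,\ 2^b\eta/\delta\}$. $\square$

*Proof of Proposition 3.2.* Let $f_o$ be the function computed with offsets $o$, and let $a_k$ be the exact argument of call $k$. Take $H$ as in Appendix A.3.

Given $y$ and the earlier offsets, $a_k$ is uniform on a cube of half-width $\omega$. So $g_k$ is almost surely differentiable at $a_k$. Every run has $\|w_k-a_k\|_\infty\le2S\eta$. Lemma 3.1(b), applied to the axis-parallel segments of this cube, gives
$$\mathbb E\|s_k-\nabla g_k(a_k)\|_1\le H^2S\eta/\omega.$$

Use (4) with $\xi_k=\partial x_k/\partial y_i$, computed for the modified program. Then $|\xi_k|\le S$ and $\xi_k=\nabla g_k(a_k)\cdot\xi_{\mathrm{pa}(k)}$. Hence
$$\mathbb E|u_i-\partial_if_o(y)|\le TH^2S^3\eta/\omega+HS^2\eta.$$

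Finally, $|f_o-f|\le S\omega$ on $Q$. Integrating in $y_i$ gives $|\mathbb E[\partial_if_o(y)-\partial_if(y)]|\le S\omega/\delta$. Adding the two bounds proves the proposition. $\square$
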